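\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\leb}{\mathsf{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE Stationary sequences with prescribed\\[4pt] mixing coefficients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
{\Large Abstract}
\end{center}

We show that every nonincreasing sequence in $[0,1]$ with limit zero is exactly
the sequence of $\phi$-mixing coefficients of a strictly stationary process.
This answers a question in Bradley's survey of strong mixing conditions. The
corresponding statements hold for $\psi$, $\psi^{\ast}$ and $\psi^{\prime}$. For
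absolute regularity, we realize every such sequence at all lags $n\geq2$, and
also at lag one unless its first two terms are equal and lie strictly between
$0$ and $1$. No convexity or strict monotonicity is assumed.

\section{Introduction and notations}

Limit theorems for dependent variables are usually stated in terms of a sequence
of mixing coefficients. Which sequences can occur under stationarity has been
studied since the paper of Kesten and O'Brien \cite{KO}, whose examples display
a wide variety of rates of decay. Here we consider the exact form of the
problem, in which the value of the coefficient is prescribed at every lag.

\bigskip

Let $X=(X_{t})_{t\in\Z}$ be a strictly stationary sequence. Our variables take
values in standard Borel spaces. They can be made real valued by a Borel
injection, which changes none of the $\sigma$-fields involved. For $n\geq1$ let
$P_{n}$ be the joint law of the past $X_{\leq0}=(X_{t})_{t\leq0}$ and the future
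$X_{\geq n}=(X_{t})_{t\geq n}$, and let $Q_{n}$ be the product of its two
marginals. With $A\in\sigma(X_{\leq0})$ and $B\in\sigma(X_{\geq n})$ ranging
over events of positive probability, define
\begin{gather*}
\phi(n)=\sup|\Pb(B|A)-\Pb(B)|,\qquad
\psi(n)=\sup\Big|\frac{\Pb(A\cap B)}{\Pb(A)\Pb(B)}-1\Big|,\\
\psi^{\ast}(n)=\sup\frac{\Pb(A\cap B)}{\Pb(A)\Pb(B)},\qquad
\psi^{\prime}(n)=\inf\frac{\Pb(A\cap B)}{\Pb(A)\Pb(B)}.
\end{gather*}
The coefficient of absolute regularity $\beta(n)$ is the total variation
distance between $P_{n}$ and $Q_{n}$.

We use the following standard facts (see \cite{book}, Chapter 3). Write
$\mu\wedge\nu$ for the minimum of two measures and $\|\mu\|$ for total mass. Let
$\mu_{n}$ be the law of $X_{\geq n}$ and $P_{n}^{x}$ its conditional law given
$X_{\leq0}=x$. Then
\begin{equation}
\beta(n)=1-\|P_{n}\wedge Q_{n}\|\leq\phi(n)
=\operatorname*{ess\,sup}_{x}\big(1-\|P_{n}^{x}\wedge\mu_{n}\|\big).
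\label{overlap}
\end{equation}
Also, $\psi^{\prime}(n)$ and $\psi^{\ast}(n)$ are the best constants in
$\psi^{\prime}(n)Q_{n}\leq P_{n}\leq\psi^{\ast}(n)Q_{n}$, and
$\psi(n)=\max(\psi^{\ast}(n)-1,1-\psi^{\prime}(n))$.

Each of these coefficients is monotone in $n$. Question 7 in Bradley's survey
\cite{survey} asks whether the values $\phi(n)$ can be prescribed arbitrarily
subject to this restriction. Zhao (\cite{Zhao}, Section 20) recently settled the
two-dependent case by realizing $(\phi(n))_{n\geq1}=(a,b,0,0,\ldots)$ for all
$0\leq b\leq a\leq1$. We realize every nonincreasing sequence in $[0,1]$ with
limit zero, and we treat the same problem for the other four coefficients.

For the strong mixing coefficient $\alpha(n)$ and the maximal correlation
$\rho(n)$, exact results are known. Bradley \cite{Ntuple} constructed strictly
stationary random fields with $4\alpha(n)=\rho(n)=c_{n}$ for any nonincreasing
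sequence $(c_{n})$ in $[0,1]$. In \cite{rev} he obtained reversible Markov chains
for which $\beta(n)$ follows a given log-convex rate up to constant factors.
Kontorovich \cite{Ko} prescribed a different family, the $\eta$-mixing
coefficients, for measures on finite sequences.

A simple example shows the difficulty with $\beta$ and $\phi$. Suppose that,
independently for all $t$ and $m$, a continuous label displayed at time $t$ is
repeated at time $t+m$ with probability $a_{m}$. By stationarity, $m-n+1$
possible repetitions of length $m$ join the past to the future at lag $n\leq m$.
Therefore
\[
1-\beta(n)=1-\phi(n)=\prod_{m\geq n}(1-a_{m})^{m-n+1},
\]
and $-\log(1-\beta(n))$ is convex. To obtain a sequence which stays constant for
a while and then drops, one must keep these translates from accumulating. For
$\phi$ and $\psi$, which are suprema, it is enough to make them rare and
mutually exclusive. The coefficient $\beta$ is an average, so exclusion does not
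help, and a different mechanism is needed.

The proofs have three ingredients:

(1) An encoding which controls the gaps across which a given random value can be
read.

(2) Two $m$-dependent sequences whose coefficients, $\phi$ for one and
$\psi^{\ast},\psi^{\prime}$ for the other, are constant up to lag $m$.

(3) A hierarchy of random partitions of $\Z$ whose endpoints occur only where
the likelihood ratio is already at least one, so that they do not affect
$\beta$.

The encoding uses the familiar additive form of secret sharing (compare
\cite{Sh}). Assembling an example from independent components is also standard
in this subject; see \cite{book} and \cite{rev}.

The results are stated in Section 2. Sections 3, 4 and 5 develop the three
ingredients, and Section 6 derives the theorems. Two auxiliary lemmas are proved
in the Appendix.

Throughout, $\T=[0,1)$ with addition modulo $1$, and $\leb$ denotes the uniform
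law on $\T$ or on any countable power of $\T$. Intervals of time are intervals
of integers.

\section{Results}

We begin with uniform mixing. Let $(c_{n})_{n\geq1}$ satisfy
\begin{equation}
1\geq c_{1}\geq c_{2}\geq\cdots\geq0\quad\text{and}\quad c_{n}\rightarrow0.
\label{seq}
\end{equation}

\begin{theorem}
\label{thphi}For every sequence satisfying (\ref{seq}) there is a strictly
stationary sequence with $\phi(n)=c_{n}$ for all $n\geq1$.
\end{theorem}

If a strictly stationary sequence is mixing in the ergodic-theoretic sense, then
either $\phi(n)\rightarrow0$ or $\phi(n)=1$ for all $n$ (Bradley \cite{zero}).
The second case occurs for a dependent Gaussian autoregression of order one.
Since $\phi(n)\rightarrow0$ implies mixing in that sense, we obtain a
characterization.

\begin{corollary}
The sequences $(\phi(n))_{n\geq1}$ of strictly stationary processes that are
mixing in the ergodic-theoretic sense are precisely those satisfying
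(\ref{seq}), together with the constant sequence $1$.
\end{corollary}

The next theorem shows that any one of $\psi$, $\psi^{\ast}$ and $\psi^{\prime}$
can be prescribed.

\begin{theorem}
\label{thpsi}Let $\infty\geq c_{1}\geq c_{2}\geq\cdots\geq0$ and
$c_{n}\rightarrow0$. There is a strictly stationary sequence such that, for all
$n\geq1$,
\[
\psi(n)=c_{n},\qquad\psi^{\ast}(n)=1+c_{n},\qquad
\psi^{\prime}(n)=\frac{1}{1+c_{n}}.
\]
\end{theorem}

For absolute regularity we have the following result.

\begin{theorem}
\label{thbeta}Assume (\ref{seq}), and assume that $c_{1}>c_{2}$ or
$c_{1}\in\{0,1\}$. There is a strictly stationary sequence with
\[
\beta(n)=c_{n}\ \text{ for all }n\geq1\qquad\text{and}\qquad
\phi(n)=c_{n}\ \text{ for all }n\geq2.
\]
\end{theorem}

Increasing $c_{1}$ slightly when necessary gives a statement with no exceptions.

\begin{corollary}
Assume (\ref{seq}) and let $\delta>0$. There is a strictly stationary sequence
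with $\beta(n)=\phi(n)=c_{n}$ for all $n\geq2$ and
$c_{1}\leq\beta(1)\leq c_{1}+\delta$.
\end{corollary}

\begin{remark}
We do not know whether $\beta(1)=c_{1}$ can always be achieved when
$0<c_{1}=c_{2}<1$. Our examples also have uncountable state spaces, and we make
no claim about finite alphabets.
\end{remark}

\section{Sequences built from shared values}

Let $\mathcal{E}_{0}$ be a countable set, and for each $e\in\mathcal{E}_{0}$ let
$A_{e}\subset\Z$ be finite and nonempty. A \emph{link} is a pair
$(e,i)\in\mathcal{E}_{0}\times\Z$, and its \emph{support} is $A_{e}+i$. Suppose
each link has a random \emph{value} in $\T$, and that the law of the family
$\xi$ of values is invariant under $(e,i)\mapsto(e,i+1)$.

For each link we place a \emph{share} in $\T$ at every point of its support. All
shares but the rightmost are uniform, independent of each other, of those chosen
in the same way for other links, and of $\xi$. The rightmost share is chosen so
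that the shares add up to the value of the link. Thus, given $\xi$, distinct
links have independent shares, and every proper subfamily of the shares of one
link has law $\leb$.

Let $X_{t}$ be the family of shares placed at $t$. Its coordinate $(e,j)$, for
$j\in A_{e}$, is the share of the link $(e,t-j)$. Then $X$ is strictly
stationary. We call it the sequence \emph{generated} by the links.

Fix $n\geq1$ and put $H=[1,n-1]$, which is empty for $n=1$. Let $\xi_{-}$ and
$\xi_{+}$ be the families of values of the links supported in $(-\infty,0]$ and
in $[n,\infty)$, respectively. A link is \emph{crossing} if its support meets
both half-lines and is disjoint from $H$. Let $\xi_{\times}$ be the family of
values of the crossing links. Writing $\mathcal{L}$ for law, set
\[
\widetilde{P}_{n}=\mathcal{L}(\xi_{-},\xi_{+},\xi_{\times}),\qquad
\widetilde{Q}_{n}=\mathcal{L}(\xi_{-})\otimes\mathcal{L}(\xi_{+})\otimes\leb.
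\]

\begin{lemma}
\label{link}There is a bimeasurable bijection which carries $P_{n}$ to
$\widetilde{P}_{n}\otimes\leb$ and $Q_{n}$ to $\widetilde{Q}_{n}\otimes\leb$. In
the new coordinates, $X_{\leq0}$ is a function of $\xi_{-}$ and of the
coordinates of the added factor $\leb$.
\end{lemma}

\textbf{Proof.} For each link whose support is disjoint from $H$, replace the
rightmost share by the sum of all its shares. This is a bijection. The unchanged
coordinates include only a proper subfamily of the shares of each link. Under
$P_{n}$ they therefore have law $\leb$ and are independent of $\xi$, which
proves the assertion about $P_{n}$.

For the same reason, the past alone consists of $\xi_{-}$ and an independent
family of independent uniform shares. The same is true of the future and
$\xi_{+}$. Under $Q_{n}$ the two sides are independent. Hence all shares of the
crossing links are independent and uniform, and independent of the other
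coordinates. Replacing one share of each by the sum preserves this property,
which proves the assertion about $Q_{n}$. The last statement holds because the
rightmost share of a crossing link lies in the future. $\Diamond$

\bigskip

In particular, $\beta(n)$, $\psi^{\ast}(n)$ and $\psi^{\prime}(n)$ can be
computed from $\widetilde{P}_{n}$ and $\widetilde{Q}_{n}$.

\section{Finitely dependent sequences with constant coefficients}

Fix $m\geq1$ and $0<a\leq1$, and choose $0<\eps<1$ with $(1-\eps)^{m}\geq1-a$.
Let $(\eta_{t})$ be independent Bernoulli variables with mean $\eps$. Call $t$ a
\emph{leader} if $\eta_{t}=1$ and $\eta_{s}=0$ for $t-m<s<t$. Distinct leaders
are at distance at least $m$. Given $\eta$, let the variables $D_{t}\in\T$ be
independent, with law
\[
\nu=a\delta_{0}+(1-a)\leb
\]
if $t$ is a leader and law $\leb$ otherwise. Let $(V_{t})$ be independent
uniform variables, independent of $(\eta,D)$, and define
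\begin{equation}
Z_{t}=V_{t-m}+D_{t-m},\qquad X_{t}=(\eta_{t},V_{t},Z_{t}). \label{block}
\end{equation}

\begin{proposition}
\label{prphi}The sequence (\ref{block}) satisfies $\phi(1)\leq a$ and
$\phi(m+1)=0$. The variable $Z_{m}$ is uniform, and
$\Pb(Z_{m}=V_{0}|X_{\leq0})=a$ on the event that $0$ is a leader. Consequently
$\phi(1)=\cdots=\phi(m)=a$.
\end{proposition}

\textbf{Proof.} For every $n$, the future $X_{\geq n}$ is in bijection with the
pair
\[
Z^{(n)}=(Z_{n},\ldots,Z_{n+m-1}),\qquad
\Xi^{(n)}=(\eta_{t},V_{t},D_{t})_{t\geq n}.
\]
Take first $n=m+1$. The vector $Z^{(n)}$ contains the summands
$V_{1},\ldots,V_{m}$, so it is uniform and independent of
$(X_{\leq0},\Xi^{(n)})$. The leaders in $[n,\infty)$ are determined by
$(\eta_{s})_{s\geq2}$, so $\Xi^{(n)}$ is independent of $X_{\leq0}$. Hence
$\phi(m+1)=0$.

Now take $n=1$. Unconditionally, $Z^{(1)}$ is uniform and independent of
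$\Xi^{(1)}$. Thus $\mu_{1}=\leb\otimes\kappa$, where $\kappa$ is the law of
$\Xi^{(1)}$. Given $X_{\leq0}=x$, the two components are again independent.
Since $(-m,0]$ contains at most one leader, the conditional law of $Z^{(1)}$
dominates $(1-a)\leb$. If $\kappa^{x}$ is the conditional law of $\Xi^{(1)}$, we
get
\begin{equation}
P_{1}^{x}\geq(1-a)\,\leb\otimes\kappa^{x}. \label{minor}
\end{equation}

We compare $\kappa^{x}$ with $\kappa$. Let $\tau$ be the first $t\geq1$ with
$\eta_{t}=1$. For $t\geq1$ other than $\tau$, whether $t$ is a leader is
determined by $(\eta_{s})_{s\geq1}$. Hence $\kappa^{x}$ and $\kappa$ differ only
in the conditional law of $D_{\tau}$ given the other coordinates. Under
$\kappa^{x}$ this law is $\nu$ or $\leb$. Under $\kappa$ it is
\[
\bar{\nu}=p\nu+(1-p)\leb,\qquad p=(1-\eps)^{\max(m-\tau,0)}\geq1-a.
\]
We have $\bar{\nu}\geq(1-a)\nu$, and also $\bar{\nu}\geq(1-a)\leb$ because
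$\nu\geq(1-a)\leb$. Therefore $\kappa\geq(1-a)\kappa^{x}$. The right side of
(\ref{minor}) is thus dominated by $\mu_{1}$ as well, and (\ref{overlap}) gives
$\phi(1)\leq a$.

The assertions about $Z_{m}=V_{0}+D_{0}$ follow from the definition. By
(\ref{overlap}) they imply $\phi(m)\geq a$. $\Diamond$

\begin{proposition}
\label{prpsi}For $m\geq1$ and $1<u\leq\infty$ there is a strictly stationary
$m$-dependent sequence with $\psi^{\ast}(n)=u$ and $\psi^{\prime}(n)=1/u$ for
$1\leq n\leq m$.
\end{proposition}

\textbf{Proof.} Choose a probability density $f$ on $\T$ with essential supremum
$u$ and essential infimum $1/u$. For finite $u$ take $f=u$ on $[0,1/(1+u))$ and
$f=1/u$ elsewhere. For $u=\infty$ take $f(x)=-\log x$.

Let $(V_{t})$ be independent and uniform, and define
\[
E_{t}=\{V_{s}<\min(V_{t},V_{t+m})\text{ for all }t<s<t+m\}.
\]
If $t<t^{\prime}<t+m$, then $E_{t}$ requires $V_{t^{\prime}}<V_{t+m}$ and
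$E_{t^{\prime}}$ requires the opposite, so these events are disjoint. Given $V$,
let the $D_{t}$ be independent, with density $f$ on $E_{t}$ and uniform
otherwise. Let $X$ be generated by the links with support $\{t\}$ and value
$V_{t}$, and the links with support $\{t,t+m\}$ and value $D_{t}$.

Since $E_{t}$ involves only $V_{t},\ldots,V_{t+m}$, the families $\xi_{-}$,
$\xi_{+}$ and $(V_{s})_{s\in H}$ are independent. The crossing values are the
$D_{t}$ with $n-m\leq t\leq0$, and the corresponding events $E_{t}$ are
disjoint. Therefore
\[
\frac{d\widetilde{P}_{n}}{d\widetilde{Q}_{n}}
=1+\sum_{t=n-m}^{0}\Pb(E_{t}\,|\,V_{s},\,s\notin H)\,(f(D_{t})-1).
\]
This is a convex combination of $1$ and the $f(D_{t})$, so it lies between $1/u$
and $u$. For $n>m$ it equals $1$. For $n=m$ it equals
\[
1+\min(V_{0},V_{m})^{m-1}(f(D_{0})-1),
\]
whose essential bounds under $\widetilde{Q}_{m}$ are $1/u$ and $u$. Lemma
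\ref{link} and monotonicity in $n$ complete the proof. $\Diamond$

\section{A construction for absolute regularity}

This section is devoted to the following result.

\begin{proposition}
\label{prbeta}Let $1>c_{2}\geq c_{3}\geq\cdots\geq0$, $c_{n}\rightarrow0$ and
$\delta>0$. There is a strictly stationary sequence with
$\beta(n)=\phi(n)=c_{n}$ for all $n\geq2$ and $\beta(1)\leq c_{2}+\delta$.
\end{proposition}

The idea is easiest to see for a sequence equal to $a$ up to lag $k+1$ and to
zero afterwards. Cut $\Z$ into cells. With probability $a$, let a cell carry a
singular dependence that can be detected across any gap of at most $k$ sites
inside it. A gap within one cell then produces a singular part of mass $a$, but a
gap containing a boundary does not, and longer gaps contain boundaries more
often. To remove this effect we add marks whose frequency is $1/(1-a)$ times
their frequency under $Q_{n}$, and we allow boundaries only at marks. Where a
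mark is seen, the likelihood ratio is at least one with or without a boundary.
The boundaries then have no effect on $P_{n}\wedge Q_{n}$.

In general we use one such stage for every drop of $(c_{n})$. The extra marks of
a stage are permitted only inside cells of the preceding stage that carry a
singular dependence. This keeps them from disturbing the shorter lags.

\subsection{Marks and cells}

We may assume $c_{2}>0$, since otherwise an i.i.d.\ sequence will do. Let
$k_{1}<k_{2}<\cdots$ be the integers $k\geq1$ with $c_{k+1}>c_{k+2}$. Their
indices will be called \emph{stages}. Put $k_{0}=0$, $a_{0}=1$, and for each
stage $r$ define $a_{r}\in(0,1)$ and $\theta_{r}$ by
\[
1-a_{r}=\frac{1-c_{k_{r}+1}}{1-c_{k_{r}+2}},\qquad
\theta_{r}=\prod_{s\geq r}(1-a_{s}).
\]
The product telescopes, and
\begin{equation}
c_{h+1}=1-\theta_{r}\quad\text{for }k_{r-1}<h\leq k_{r}. \label{target}
\end{equation}
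Starting from $R_{0}=M_{0}=0$, define
\begin{equation}
K_{r}=2M_{r-1}+3k_{r},\qquad R_{r}=R_{r-1}+K_{r}+4k_{r},\qquad
M_{r}=R_{r}+4k_{r+1}. \label{const}
\end{equation}
If there is a last stage $r$, the symbol $k_{r+1}$ stands for $k_{r}$.

Let $0<\eps_{r}\leq1/(2k_{r})$, and let $w_{r}(C)\in[0,\eps_{r}]$ be the weights
of Lemma \ref{weights} for $k=k_{r}$ and $\eps=\eps_{r}$. For sets $C$ with
$0\in C\subset[0,k_{r}-1]$ put
\begin{equation}
q_{r}(C)=(\theta_{r}^{-1}-1)\,w_{r}(C)\,2^{2k_{r}+1}
\big((1-\eps_{r})a_{r-1}\big)^{-3k_{r}-1}. \label{defq}
\end{equation}
The constants (\ref{const}) do not involve the $\eps_{r}$. We can therefore take
$\eps_{r}$ so small that
\begin{equation}
\sum_{C}q_{r}(C)\leq1\qquad\text{and}\qquad
4M_{r}\eps_{r}/\theta_{r}\leq2^{-r}\delta. \label{small}
\end{equation}

The construction uses the following mutually independent variables, called
\emph{seeds}. At stage $r$, each site $t$ carries four \emph{site seeds}:

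\begin{itemize}
\item a Bernoulli variable with mean $\eps_{r}$; we write $Y_{r}^{0}$ for the
set of sites where it equals $1$;

\item a Bernoulli variable $\eta_{r,t}$ with mean $1/2$;

\item a set $\Gamma_{r,t}$, equal to $C$ with probability $q_{r}(C)$ and empty
with the remaining probability;

\item a uniform variable $U_{r,t}$.
\end{itemize}

In addition, each pair $u<v$ carries a Bernoulli \emph{coin} $B_{r,u,v}$ with
mean $a_{r}$. A site seed is \emph{located in} an interval if its site belongs
to it. A coin is located in an interval if $[u,v]$ is contained in it.

We define recursively a set $Y_{r}$ of \emph{marks} and a set $S_{r}$ of
\emph{nodes}, starting with $S_{0}=\Z$. A \emph{cell} of stage $r$ is an
interval $[u,v)$ between consecutive points of $S_{r}$. It is \emph{lit} if
$B_{r,u,v}=1$.

Fix $r$ and write $k=k_{r}$ and $J_{r,t}=[t-k,t+2k]$. Call $t$ \emph{admissible}
at stage $r$ if $S_{r-1}$ meets both
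\begin{equation}
[t-K_{r}-2k,\,t-K_{r}]\quad\text{and}\quad[t+K_{r},\,t+K_{r}+2k]. \label{adm}
\end{equation}
Since $K_{r}>2k$, for admissible $t$ and $r\geq2$ the interval $J_{r,t}$ is
covered by cells of stage $r-1$ whose endpoints are within $K_{r}+2k$ of $t$.

The set $t+\Gamma_{r,t}$ is \emph{inserted} if it is nonempty, $t$ is
admissible, and the following conditions hold:

\begin{enumerate}
\item[(i)] $\eta_{r,t}=1$ and $\eta_{r,j}=0$ for $t<j\leq t+2k$;

\item[(ii)] $Y_{r}^{0}\cap J_{r,t}=\varnothing$;

\item[(iii)] if $r\geq2$, all cells of stage $r-1$ meeting $J_{r,t}$ are lit,
and $U_{r,t}\leq a_{r-1}^{3k+1-g}$, where $g$ is the number of these cells.
\end{enumerate}

The role of $U_{r,t}$ is to make the probability of (iii), given $S_{r-1}$,
equal to $a_{r-1}^{3k+1}$ for every admissible $t$.

Let $Y_{r}$ be the union of $Y_{r}^{0}$ and all inserted sets. Let $S_{r}$
consist of the points $p\in S_{r-1}$ such that
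\begin{equation}
[p-k+1,p]\subset Y_{r}\quad\text{and every }t\in[p-2k,p]\text{ is admissible.}
\label{node}
\end{equation}

\begin{lemma}
\label{local}For every stage $r$ and every $p\in\Z$:

(a) The events $\{p\in Y_{r}\}$ and $\{p\in S_{r}\}$ are determined by the site
seeds of stages $\leq r$ and the coins of stages $<r$ located in
$[p-R_{r},p+R_{r}]$.

(b) The event $\{p\in S_{r}\}$ is determined by the sets
$Y_{s}\cap[p-R_{r},p+R_{r}]$, $s\leq r$.

(c) Almost surely $S_{r}$ is unbounded in both directions, so the cells of stage
$r$ partition $\Z$.
\end{lemma}

\textbf{Proof.} We use induction on $r$. Admissibility and insertion at $t$ are
determined by the points of $S_{r-1}$, the coins of stage $r-1$ and the site
seeds of stage $r$ within distance $K_{r}+2k_{r}$ of $t$. Admissibility depends
on the points of $S_{r-1}$ alone. The events in (a) involve admissibility and
insertion only at sites $t\in[p-2k_{r},p]$. Now (a) and (b) follow from
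(\ref{const}) and (\ref{node}).

Suppose that $S_{r-1}$ contains $-K_{r}-2k_{r}$, $0$ and $K_{r}$, and that
$Y_{r}^{0}\supset[1-k_{r},0]$. Then $0\in S_{r}$. These four events have
positive probability. They are independent by (a), because $K_{r}>2R_{r-1}$.
Thus $\Pb(0\in S_{r})>0$. The events $\{p\in S_{r}\}$, $p\in(2R_{r}+1)\Z$, are
independent and equally probable, and (c) follows. $\Diamond$

\subsection{The links}

Each stage $r$ has links of two kinds.

\begin{itemize}
\item The \emph{mark link} $(r,i)$ has support
$[i-M_{r},i+M_{r}]\setminus G$, where $G=[i,i+k_{r}-1]$. Its value is uniform on
$[0,\eps_{r})$ if $i\in Y_{r}$, and uniform on $[\eps_{r},1)$ otherwise.

\item For $u<v$ and every nonempty interval $G\subset[u,v)$ with
$|G|\leq k_{r}$, the \emph{cell link} $(r,u,v,G)$ has support
$[u-M_{r},v+M_{r}]\setminus G$. Its value is $0$ if $[u,v)$ is a lit cell of
stage $r$, and uniform on $\T$ otherwise.
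\end{itemize}

Each value is drawn with its own independent auxiliary uniform variable, so the
values are conditionally independent given the seeds. The construction commutes
with translations. Let $X$ be the sequence generated by these links.

Fix $n\geq1$. By Lemma \ref{local}(a) and the definition of $M_{s}$, we have the
following property.

\medskip

$(L)$ A value of stage $s$ belonging to $\xi_{-}$ is a function of its auxiliary
variable and of seeds of stages $\leq s$ located in $(-\infty,-4k_{s+1}]$. The
same holds for $\xi_{+}$ with $[4k_{s+1},\infty)$.

\medskip

In particular, $\xi_{-}$ and $\xi_{+}$ are independent.

Suppose now that $n=h+1\geq2$, so that $H=[1,h]$. A link of either kind is
crossing if and only if its interval $G$ contains $H$. If $h$ exceeds every
$k_{r}$, there are no crossing links, and $\beta(n)=\phi(n)=0=c_{n}$ by Lemma
\ref{link}. Otherwise fix the stage $r$ with $k_{r-1}<h\leq k_{r}$. Only stages
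$s\geq r$ have crossing links. For these stages put
\[
W_{s}=[h-k_{s}+1,\,1],\qquad T_{s}=[h-2k_{s}+2,\,1].
\]
The crossing mark links are the $(s,i)$ with $i\in W_{s}$, and
$|W_{s}|\leq k_{s}$. Moreover,
\begin{equation}
(t+\Gamma_{s,t})\cap W_{s}\neq\varnothing\quad\Longrightarrow\quad
t\in T_{s}\ \text{ and }\ 1\in W_{s}\subset J_{s,t}. \label{geom}
\end{equation}

The set of admissible points of $T_{r}$ is a function of $(\xi_{-},\xi_{+})$.
Indeed, by (\ref{adm}) it depends only on whether $p\in S_{r-1}$ for
$p\leq1-K_{r}$ and for $p\geq h-2k_{r}+2+K_{r}$. By Lemma \ref{local}(b), this
can be read from mark links supported within distance $R_{r-1}+M_{r-1}$ of $p$.
Since $K_{r}\geq R_{r-1}+M_{r-1}+3k_{r}$, these supports lie in $(-\infty,0]$ or
in $[n,\infty)$. Hence
\[
F=\{W_{r}\subset Y_{r}\text{ and every }t\in T_{r}\text{ is admissible at stage }r\}
\]
can be regarded as a measurable set of values of
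$(\xi_{-},\xi_{+},\xi_{\times})$.

Let $B_{s}^{\ast}$ be the coin of the cell of stage $s$ containing the site $1$.
Define
\[
O=\{B_{s}^{\ast}=0\text{ for all }s\geq r\},\qquad
\widetilde{P}_{n}^{O}=\Pb\big(O\cap\{(\xi_{-},\xi_{+},\xi_{\times})\in\cdot\,\}\big).
\]

\begin{lemma}
\label{density}The event $O$ has probability $\theta_{r}$ and is independent of
$(\xi_{-},\xi_{+})$. We have $\widetilde{P}_{n}^{O}\leq\widetilde{Q}_{n}$, and
the two measures coincide on $F$. Also $\Pb(1\in Y_{r})\leq\eps_{r}/\theta_{r}$.
\end{lemma}

\textbf{Proof.} Let $N_{s}=[-3k_{s},3k_{s}]$. For $s\geq r$ this interval
contains $W_{s}$ and every $J_{s,t}$ with $t\in T_{s}$. Call the following seeds
\emph{near}:

\begin{itemize}
\item the site seeds of each stage $s\geq r$ located in $N_{s}$;

\item the coins $B_{s,u,v}$ with $s\geq\max(r-1,1)$ and
$[u,v]\cap N_{s+1}\neq\varnothing$.
\end{itemize}

Let $\mathcal{V}$ be generated by all other seeds and by the auxiliary variables
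of the links that are not crossing. By $(L)$ the pair $(\xi_{-},\xi_{+})$ is
$\mathcal{V}$-measurable. By Lemma \ref{local}(a), so is $S_{r-1}$.

\medskip

\emph{Stage $r$.} Write $k=k_{r}$. Let $C\subset[t,t+k-1]$ have minimum
$t\in T_{r}$. The set $\Gamma_{r,t}$ is near, and once $S_{r-1}$ is given,
conditions (i)--(iii) involve only near seeds. If $t$ is admissible,
(\ref{defq}) gives
\begin{align*}
\Pb(C\text{ is inserted}\,|\,\mathcal{V})
&=q_{r}(C-t)\,2^{-2k-1}(1-\eps_{r})^{3k+1}a_{r-1}^{3k+1}\\
&=(\theta_{r}^{-1}-1)\,w_{r}(C).
\end{align*}
Otherwise this probability is zero. Since $|T_{r}|<2k$, condition (i) allows at
most one inserted set to meet $W_{r}$. If one does, then
$Y_{r}^{0}\cap W_{r}=\varnothing$ by (ii) and (\ref{geom}). Write
$\pi(A)=\eps_{r}^{|A|}(1-\eps_{r})^{|W_{r}\setminus A|}$ for $A\subset W_{r}$.
For nonempty $A$ we obtain
\begin{equation}
\Pb(Y_{r}\cap W_{r}=A\,|\,\mathcal{V})=\pi(A)+(\theta_{r}^{-1}-1)
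\sum_{\substack{C:\ C\cap W_{r}=A\\ \min C\text{ admissible}}}w_{r}(C).
\label{pattern}
\end{equation}
By Lemma \ref{weights} the right side is at most $\pi(A)/\theta_{r}$, with
equality if all of $T_{r}$ is admissible. For $A=\varnothing$ the left side is
at most $\pi(\varnothing)$, since $Y_{r}\supset Y_{r}^{0}$.

Thus the conditional law of $Y_{r}\cap W_{r}$ has a density $\ell$ with respect
to $\pi$. It depends only on $A$ and on the admissible points of $T_{r}$, so we
may view it as a function of $(\xi_{-},\xi_{+},\xi_{\times})$. It satisfies
\begin{equation}
\ell\leq1/\theta_{r}\ \text{ everywhere},\qquad
\ell=1/\theta_{r}\ \text{ on }F. \label{ell}
\end{equation}
In particular $\Pb(1\in Y_{r})\leq\eps_{r}/\theta_{r}$.

\medskip

\emph{Later stages.} For $s\geq r$ let $\mathcal{G}_{s}$ be generated by
$\mathcal{V}$, the site seeds of stages $\leq s$ and the coins of stages $<s$.
The sets $Y_{s}$ and $S_{s}$ are $\mathcal{G}_{s}$-measurable. Every coin
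$B_{s,u,v}$ with $1\in[u,v)$ is near, and hence independent of
$\mathcal{G}_{s}$. Therefore $B_{s}^{\ast}$ is Bernoulli with mean $a_{s}$ and is
independent of $\mathcal{G}_{s}$.

Next, $Y_{s+1}^{0}\cap W_{s+1}$ is determined by near site seeds of stage $s+1$.
It is thus independent of $\mathcal{G}_{s}\vee\sigma(B_{s}^{\ast})$. Both it and
$B_{s}^{\ast}$ are $\mathcal{G}_{s+1}$-measurable. By induction, the variables
\begin{equation}
B_{s}^{\ast}\ \ (s\geq r),\qquad Y_{s}^{0}\cap W_{s}\ \ (s>r) \label{indep}
\end{equation}
are mutually independent and independent of $\mathcal{G}_{r}$. This proves the
first assertion of the lemma.

\medskip

\emph{The law on $O$.} By (\ref{geom}) and (iii), a set inserted at a stage
$s>r$ can meet $W_{s}$ only if $B_{s-1}^{\ast}=1$. On $O$ we therefore have
$Y_{s}\cap W_{s}=Y_{s}^{0}\cap W_{s}$ for all $s>r$. Independent Bernoulli marks
with mean $\eps_{s}$ produce independent uniform values of the mark links.

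A crossing cell link $(s,u,v,G)$ has $s\geq r$ and $1\in[u,v)$. On $O$ the
interval $[u,v)$ is not a lit cell of stage $s$, so the value of this link is
uniform. Using (\ref{indep}), we conclude that given $O$ and $\mathcal{G}_{r}$,
all crossing values other than those of the mark links of stage $r$ are
independent and uniform. Since $\xi_{-}$ and $\xi_{+}$ are independent, it
follows that
\[
d\widetilde{P}_{n}^{O}=\theta_{r}\,\ell\;d\widetilde{Q}_{n}.
\]
Now (\ref{ell}) gives the remaining assertions. $\Diamond$

\subsection{Proof of Proposition \ref{prbeta}}

Let $n=h+1$ and $k_{r-1}<h\leq k_{r}$ as above. We claim that
\begin{equation}
\widetilde{P}_{n}\wedge\widetilde{Q}_{n}=\widetilde{P}_{n}^{O}. \label{claim}
\end{equation}
Let $\Delta$ be the set on which some crossing cell link has value $0$. There
are countably many links, so $\widetilde{Q}_{n}(\Delta)=0$.

Suppose that $O$ fails, so that for some $s\geq r$ the cell $[u,v)$ of stage $s$
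containing $1$ is lit. If $H\subset[u,v)$, the cell link $(s,u,v,H)$ is crossing
and $\Delta$ occurs. Otherwise $v\in H$, and $v\in S_{s}\subset S_{r}$. Since
$1\leq v\leq h$, we have $W_{r}\subset[v-k_{r}+1,v]$ and
$T_{r}\subset[v-2k_{r},v]$. By (\ref{node}), $F$ occurs.

Hence the nonnegative measure $\widetilde{P}_{n}-\widetilde{P}_{n}^{O}$ is
concentrated on $F\cup\Delta$. On this set
$\widetilde{P}_{n}^{O}=\widetilde{Q}_{n}$ by Lemma \ref{density}. On its
complement $\widetilde{P}_{n}=\widetilde{P}_{n}^{O}\leq\widetilde{Q}_{n}$. This
proves (\ref{claim}). By Lemma \ref{link} and (\ref{target}),
\[
\beta(n)=1-\Pb(O)=1-\theta_{r}=c_{n}.
\]

Because $O$ is independent of $\xi_{-}$, Lemma \ref{link} also shows that the
first marginal of $P_{n}\wedge Q_{n}$ is $\theta_{r}$ times the law of the past.
For measurable sets $A$ of pasts and $B$ of futures, both
$P_{n}-P_{n}\wedge Q_{n}$ and $Q_{n}-P_{n}\wedge Q_{n}$ therefore give
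$A\times B$ a mass between $0$ and $c_{n}\Pb(X_{\leq0}\in A)$. So
$\phi(n)\leq c_{n}$, and equality follows from (\ref{overlap}).

It remains to treat $n=1$. Consider the event
\[
E=\{B_{s}^{\ast}=0\text{ and }Y_{s}\cap[1-M_{s},M_{s}]=\varnothing
\text{ for every stage }s\}.
\]
Lemma \ref{density} with $h=1$ shows that all the $B_{s}^{\ast}$ vanish with
probability $\theta_{1}=1-c_{2}$. With $h=k_{s}$ it shows that a given site
belongs to $Y_{s}$ with probability at most $\eps_{s}/\theta_{s}$. Thus
\[
\Pb(E^{c})\leq c_{2}+\sum_{s}2M_{s}\eps_{s}/\theta_{s}.
\]
A mark link $(s,i)$ crossing at lag $1$ has $i\in[1-M_{s},M_{s}]$. If a cell link
$(s,u,v,G)$ is crossing at lag $1$, then either $1\in[u,v)$ or one of $u,v$ lies
in $[1-M_{s},M_{s}]$. Since $S_{s}\subset Y_{s}$, on $E$ such an interval is not
a lit cell of stage $s$.

Consequently, on $E$, the conditional law of $\xi_{\times}$ given the seeds is
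within $\sum_{s}2M_{s}\eps_{s}$ of $\leb$ in total variation. Given the seeds,
$\xi_{\times}$ is independent of $(\xi_{-},\xi_{+})$. We average over the seeds
and use $\widetilde{Q}_{1}=\mathcal{L}(\xi_{-},\xi_{+})\otimes\leb$ and
(\ref{small}) to get
\[
\beta(1)\leq\Pb(E^{c})+\sum_{s}2M_{s}\eps_{s}\leq c_{2}+\delta.\qquad\Diamond
\]

\section{Proofs of the main results}

The \emph{superposition} of countably many independent stationary sequences
$X^{(m)}$ is the stationary sequence $X_{t}=(X_{t}^{(m)})_{m}$. The
superposition of an empty family is a constant sequence.

\subsection{Proof of Theorem \ref{thphi}}

Put $a_{m}=1$ if $c_{m}=1$, and $1-a_{m}=(1-c_{m})/(1-c_{m+1})$ otherwise. Then
\[
\prod_{m\geq n}(1-a_{m})=1-c_{n}\quad\text{for all }n\geq1.
\]
For each $m$ with $a_{m}>0$ take an independent sequence $X^{(m)}$ of the form
(\ref{block}) with parameters $m$ and $a_{m}$. Let $X$ be their superposition.
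Proposition \ref{prphi} and Lemma \ref{super} give $\phi(n)\leq c_{n}$.

For the reverse inequality, let $I$ be a finite set of indices $m\geq n$ with
$a_{m}>0$. With positive probability, $0$ is a leader in every component
$m\in I$. Fix such a past, and let $v_{m}$ be the value of $V_{0}^{(m)}$. The
event $\bigcup_{m\in I}\{Z_{m}^{(m)}=v_{m}\}$ belongs to $\sigma(X_{\geq n})$ and
has probability zero. Its conditional probability given this past is
$1-\prod_{m\in I}(1-a_{m})$. By (\ref{overlap}) this number is a lower bound for
$\phi(n)$. Taking the supremum over $I$ gives $\phi(n)\geq c_{n}$. $\Diamond$

\subsection{Proof of Theorem \ref{thpsi}}

Put $u_{m}=\infty$ if $c_{m}=\infty$, and $u_{m}=(1+c_{m})/(1+c_{m+1})$
otherwise. For each $m$ with $u_{m}>1$ take an independent sequence from
Proposition \ref{prpsi} with parameters $m$ and $u_{m}$. By Lemma \ref{super}
their superposition satisfies
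\[
\psi^{\ast}(n)=\prod_{m\geq n}u_{m}=1+c_{n},\qquad
\psi^{\prime}(n)=\prod_{m\geq n}u_{m}^{-1}=\frac{1}{1+c_{n}}.
\]
Since $1-\psi^{\prime}(n)\leq c_{n}$, we also have $\psi(n)=c_{n}$. $\Diamond$

\subsection{Proof of Theorem \ref{thbeta}}

If $c_{1}=0$, take an i.i.d.\ sequence. Suppose next that $c_{1}>c_{2}$. Let $X$
be given by Proposition \ref{prbeta} with $\delta=c_{1}-c_{2}$, and let
$P_{1},Q_{1}$ refer to $X$. For $0\leq b\leq1$, let $X^{\prime}$ be an
independent sequence generated by links with supports $\{t,t+1\}$ and independent
values of law $b\delta_{0}+(1-b)\leb$.

At lags $n\geq2$ the past and future of $X^{\prime}$ are independent. The
superposition of $X$ and $X^{\prime}$ therefore still has
$\beta(n)=\phi(n)=c_{n}$ at these lags. At lag $1$ exactly one link of
$X^{\prime}$ is crossing. By Lemma \ref{link}, the superposition has
\[
\beta(1)=1-\|((1-b)P_{1})\wedge Q_{1}\|.
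\]
This is continuous in $b$, is at most $c_{1}$ for $b=0$, and equals $1$ for
$b=1$. Some $b$ therefore gives $\beta(1)=c_{1}$.

Finally, suppose $c_{1}=\cdots=c_{j}=1>c_{j+1}$. Apply the case just proved to
$(c_{n+j-1})_{n\geq1}$, and call the resulting sequence $X$. For $n\geq j$, the
coefficients of $(X_{t},\ldots,X_{t+j-1})_{t\in\Z}$ at lag $n$ are those of $X$
at lag $n-j+1$. This gives the required values for $n>j$, and $\beta(j)=1$. By
monotonicity and (\ref{overlap}), $\beta(n)=\phi(n)=1$ for all $n\leq j$.
$\Diamond$

\section{Appendix}

The first lemma is standard (compare \cite{survey}, Section 5). We include its
short proof.

\begin{lemma}
\label{super}The superposition of independent stationary sequences with
coefficients $\phi_{m}$, $\psi_{m}^{\ast}$, $\psi_{m}^{\prime}$ satisfies
\[
1-\phi(n)\geq\prod_{m}(1-\phi_{m}(n)),\quad
\psi^{\ast}(n)=\prod_{m}\psi_{m}^{\ast}(n),\quad
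\psi^{\prime}(n)=\prod_{m}\psi_{m}^{\prime}(n).
\]
\end{lemma}

\textbf{Proof.} If probability measures satisfy $\nu_{m}\geq t_{m}\pi_{m}$ with
$0\leq t_{m}\leq1$, then
\[
\bigotimes_{m}\nu_{m}\geq\Big(\prod_{m}t_{m}\Big)\bigotimes_{m}\pi_{m}.
\]
To see this, write each $\nu_{m}$ as a mixture giving weight $t_{m}$ to
$\pi_{m}$. For $\phi$, apply this inequality to the conditional laws of the
futures and to their unconditional laws, with $t_{m}\pi_{m}$ their minimum in
both cases, and use (\ref{overlap}). Applying it to the joint laws and the
products of their marginals, in the two possible orders, gives
$\psi^{\ast}\leq\prod\psi_{m}^{\ast}$ and
$\psi^{\prime}\geq\prod\psi_{m}^{\prime}$. The opposite inequalities follow by
intersecting events from finitely many components. $\Diamond$

\bigskip

The second lemma reproduces the local statistics of a Bernoulli set by means of
isolated sets of bounded span. The \emph{span} of a finite nonempty set
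$C\subset\Z$ is $j(C)=\max C-\min C+1$.

\begin{lemma}
\label{weights}Let $k\geq1$ and $0<\eps\leq1/(2k)$. For nonempty $C\subset\Z$
with $j(C)\leq k$ define
\[
w(C)=\eps^{|C|}(1-\eps)^{k-1-|C|}\big(1-(k-j(C)+1)\eps\big).
\]
These weights are translation invariant and $0\leq w(C)\leq\eps$. For every
interval $W$ with $|W|\leq k$ and every nonempty $A\subset W$,
\[
\sum_{C:\ C\cap W=A}w(C)=\eps^{|A|}(1-\eps)^{|W\setminus A|}.
\]
\end{lemma}

\textbf{Proof.} The last factor in $w(C)$ lies between $0$ and $1-\eps$, and
$1\leq|C|\leq k$. This gives the bounds.

For an interval $I$ let $\pi_{I}$ be the law of the random subset of $I$ which
contains each point independently with probability $\eps$. A nonempty set of
span $j\leq k$ lies in exactly $k-j+1$ intervals with $k$ points and in exactly
$k-j$ intervals with $k-1$ points. It follows that
\[
w(C)=\sum_{|I|=k}\pi_{I}(C)-\sum_{|I|=k-1}\pi_{I}(C).
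\]
By the same count, every nonempty $A^{\prime}\subset W$ satisfies
\[
\sum_{C\supset A^{\prime}}w(C)
=\big((k-j(A^{\prime})+1)-(k-j(A^{\prime}))\big)\eps^{|A^{\prime}|}
=\eps^{|A^{\prime}|}.
\]
Inclusion and exclusion now give
\[
\sum_{C:\ C\cap W=A}w(C)
=\sum_{A\subset A^{\prime}\subset W}(-1)^{|A^{\prime}\setminus A|}\eps^{|A^{\prime}|}
=\eps^{|A|}(1-\eps)^{|W\setminus A|}.\qquad\Diamond
\]

\begin{thebibliography}{9}

\bibitem{zero}Bradley, R.C. (1980). On the $\phi$-mixing condition for
stationary random sequences. \emph{Duke Math. J.} 47, 421--433.

\bibitem{survey}Bradley, R.C. (2005). Basic properties of strong mixing
conditions. A survey and some open questions. \emph{Probab. Surveys} 2,
107--144.

\bibitem{book}Bradley, R.C. (2007). \emph{Introduction to Strong Mixing
Conditions}, Volumes 1--3. Kendrick Press, Heber City.

\bibitem{Ntuple}Bradley, R.C. (2011). On possible mixing rates for some strong
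mixing conditions for $N$-tuplewise independent random fields. arXiv:1107.3854.

\bibitem{rev}Bradley, R.C. (2022). On some possible combinations of mixing rates
for strictly stationary, reversible Markov chains. arXiv:2210.00355.

\bibitem{KO}Kesten, H. and O'Brien, G.L. (1976). Examples of mixing sequences.
\emph{Duke Math. J.} 43, 405--415.

\bibitem{Ko}Kontorovich, L. (2007). Constructing processes with prescribed
mixing coefficients. arXiv:0711.0986.

\bibitem{Sh}Shamir, A. (1979). How to share a secret. \emph{Comm. ACM} 22,
612--613.

\bibitem{Zhao}Zhao, G. (2026). Stochastic operator algebras: intrinsic cumulant
geometry. arXiv:2606.29292.

\end{thebibliography}

\end{document}
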